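\documentclass[conference,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,bm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\onecolumn

\begin{document}

\title{Non-binary Two-Deletion Correcting Codes Below the Greedy Bound
for Every Alphabet Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The greedy argument gives $q$-ary two-deletion correcting codes of length
$n$ with redundancy $4\log n+2\log q+O(1)$ bits. We improve this bound with
no assumption on how $q$ is related to $n$. For every $q\ge3$, we construct
codes with redundancy $\frac{10}{3}\log n+2\log q+O(\log\log(nq))$, defined
by explicit checksums and decodable in time near-linear in $n$. With
$O(\log q+\log\log n)$ further bits, encoding is near-linear as well. The
best coefficient of $\log n$ previously achieved in near-linear time was
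$4$ for binary codes and $5$ for non-binary codes. We also prove that for
fixed $t\ge2$ and all $q$ and $b$, there exist codes correcting $t$ bursts
of at most $b$ deletions with redundancy
$(2t-1)\log n+tb\log q+O(\log b+\log\log n)$. For two deletions this is
$3\log n+2\log q+O(\log\log n)$, which extends a recent bound of En Gad
from fixed to arbitrary alphabets.
\end{abstract}

\section{Introduction}

The redundancy of a code $\mathcal C\subseteq\mathbb Z_q^n$ is
$n\log q-\log|\mathcal C|$ bits, with logarithms to base $2$. By the packing
and greedy arguments of Levenshtein \cite{Lev66,Lev02}, the least redundancy
needed to correct a fixed number $t$ of deletions lies between
$t\log n+t\log q-O(1)$ and $2t\log n+t\log q+O(1)$. For one deletion the
lower bound is attained \cite{Lev66,Ten84}.

For two deletions, Guruswami and H\aa stad \cite{GH} reached the greedy
bound with explicit binary codes of redundancy $4\log n+O(\log\log n)$. Song
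and Cai \cite{SC} built on these to obtain, for even $q$, codes with
redundancy $5\log n+O(\log q\log\log n)$ and near-linear encoding. Later
constructions \cite{LTX,YSYGE} cover all $q>2$ and keep the coefficient $5$.
Codes with three redundant symbols over alphabets of polynomial size are
studied in \cite{GZ}.

There has been further progress for fixed alphabets. Explicit binary codes
with coefficient $2t$ are given in \cite{GSY,BWHV}, and binary two-edit
codes with coefficient $4$ and linear-time algorithms in \cite{TwoEdit}.
En Gad \cite{EG1} proved that the coefficient $2t-1$ is achievable when $q$
is fixed, and then gave a polynomial-time construction \cite{EG2}. For two
binary edits, the running-time bounds in \cite{EG2} have degree about $10^4$.

This paper has two contributions.
\begin{itemize}
\item[1)] For every $q\ge3$, we construct a two-deletion correcting code
with redundancy $\frac{10}{3}\log n+2\log q+O(\log\log(nq))$ and near-linear
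decoding (Theorem~\ref{thm-sketch}). A variant with redundancy
$\frac{10}{3}\log n+O(\log q+\log\log n)$ also has near-linear encoding,
using a lookup table as in \cite{SC} (Theorem~\ref{thm-enc}). This improves
both terms of the bound in \cite{SC}. To our knowledge, the earlier
literature has no coefficient below $4$ with near-linear algorithms.
\item[2)] For fixed $t\ge2$ and all $q\ge2$ and $b\ge1$, we show that
redundancy $(2t-1)\log n+tb\log q+O(\log b+\log\log n)$ suffices to correct
$t$ bursts of at most $b$ deletions (Theorem~\ref{thm-exist}). In
\cite{EG1,EG2}, both $q$ and $b$ are fixed.
\end{itemize}

We do not reach the lower bound $2\log n+2\log q$. For fixed $q$ and
unrestricted polynomial running time, we also do not lower En Gad's
coefficient $3$. The gains concern the running time and the alphabet size.

Our construction starts, like \cite{GH}, from two first-order checksums and
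one second-order checksum, which would cost $4\log n$ bits if stored
separately. We add a large multiple of one first-order checksum to the
second-order one. If the deleted symbols have different residues modulo $3$,
the first-order term dominates this sum. If they have the same residue, the
first-order term is only a square-root fluctuation, and it can cancel the
other term only when it is at most about $n^{1/3}$. So one third of its bits
is all that must be stored separately.

Section II contains the notation and three lemmas. Section III gives the
two-deletion codes, and Section IV proves the existence result. Section V
concludes the paper.

\section{Preliminaries}

Write $\mathbb Z_q=\{0,\ldots,q-1\}$, $[i,j]=\{i,\ldots,j\}$ and $[n]=[1,n]$.
For $\bm x\in\mathbb Z_q^n$ and an interval $I$, let $x_I$ be the substring
indexed by $I$. Let $\mathcal D_2(\bm x)$ be the set of subsequences of
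$\bm x$ of length $n-2$. Two strings of the same length are
\emph{neighbours} if $\mathcal D_2(\bm x)\cap\mathcal D_2(\bm y)\ne\emptyset$.
\emph{Near-linear time} means time $n\cdot(\log nq)^{O(1)}$.

In Sections II and III, $q\ge3$ is arbitrary and $n\ge n_0$ for a
sufficiently large absolute constant $n_0$. All asymptotic notation is
uniform in $q$.

\subsection{Regular Strings}

The \emph{colour} of a symbol $a$ is $c(a)=a\bmod 3$. Let $\rho_j$ be the
fraction of symbols of $\mathbb Z_q$ with colour $j$. Then
$1/5\le\rho_j\le1/2$ for $j=0,1,2$. Let $N_j(\bm x)$ be the number of
symbols of colour $j$ in $\bm x$.

\begin{defn}
A string $\bm x\in\mathbb Z_q^n$ is \emph{regular} if
$\big|N_j(x_I)-\rho_j|I|\big|\le20\sqrt{|I|\log n}$ for every interval
$I\subseteq[n]$ and every colour $j$.
\end{defn}

\begin{lem}\label{lem-reg}
At least half of the strings in $\mathbb Z_q^n$ are regular. There is an
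injection $\mathcal E_{\rm Reg}$ from $\mathbb Z_q^{n-1}$ to the regular
strings such that it and its inverse are computable in near-linear time,
given a lookup table that can be built in time polynomial in $n$ and
$\log q$.
\end{lem}

The proof is in Appendix A. A \emph{segment} of a string is a maximal
substring in which either all symbols or no symbols have colour $0$.

\begin{rem}\label{rem-reg}
Let $\bm x$ be regular, and consider any of its neighbours or any string in
$\mathcal D_2(\bm x)$. Each substring of length $m\ge1$ of this string is
within four insertions and deletions of a substring of $\bm x$. Its colour
counts are therefore $\rho_jm+O(\sqrt{m\log n})$. In particular, every
segment has length $O(\log n)$.
\end{rem}

\subsection{Weights}

Put $K=\lceil\log n\rceil$ and $M=qK^4$. For a string $\bm x$ of any length,
let $u_i(\bm x)=x_i$ if a segment starts at position $i$. Otherwise let
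$u_i(\bm x)$ be the least integer that is at least $u_{i-1}(\bm x)$ and
congruent to $x_i$ modulo $q$. Thus $u_i(\bm x)-x_i$ is $q$ times the number
of descents in the current segment up to position $i$. Within a segment,
these are partial sums of differences modulo $q$, as in the differential VT
codes of \cite{NCS}. Define
\begin{gather*}
w_i(\bm x)=M N_0(x_{[i]})+u_i(\bm x),\\
S_0(\bm x)=\sum_i w_i(\bm x),\qquad
S_1(\bm x)=\sum_i i\,w_i(\bm x),\qquad
T(\bm x)=\sum_i N_1(x_{[i]}).
\end{gather*}

The next lemma shows that a deletion and a nearby insertion change the
weights almost entirely in one direction.

\begin{lem}\label{lem-move}
Let $\bm x\ne\bm y$ be strings of length $n$ whose segments have length
$O(\log n)$. Suppose that deleting $x_p$ and deleting $y_s$ give the same
string, that $c(x_p)=c(y_s)$, and that $|p-s|\le\log^2n$. Then
$G_i=(w_i(\bm x)-w_i(\bm y))/M$ vanishes unless $|i-p|=O(\log^2n)$, and
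\[0<\sum_i|G_i|\le3\Big|\sum_iG_i\Big|.\]
\end{lem}
\begin{IEEEproof}
By symmetry assume $p\le s$. Then $y_i=x_{i+1}$ for $p\le i<s$, and the
strings agree outside $[p,s]$. The difference $D_i=N_0(x_{[i]})-N_0(y_{[i]})$
equals $N_0(x_p)-N_0(x_{i+1})$ for $p\le i<s$ and is zero elsewhere. So all
nonzero $D_i$ have the same sign.

Write $u_i=u_i(\bm x)$ and $u_i'=u_i(\bm y)$. These numbers are $O(q\log n)$
and depend only on the last $O(\log n)$ symbols up to position $i$. This
gives the support claim, and also $\sum_i|u_i-u_i'|=O(q\log^3n)\le M/2$. If
$d=\sum_i|D_i|\ge1$, then $\sum_i|G_i|\le d+\frac12$ and
$|\sum_iG_i|\ge d-\frac12$, as required.

Suppose $d=0$. Then the strings have the same segment boundaries, and $[p,s]$
lies in one segment. Since $\bm x\ne\bm y$, some $u_i\ne u_i'$. It suffices
to show that the differences $u_i-u_i'$ do not take both signs. After
position $s$, both sequences follow the same monotone recursion until the
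segment ends, so it is enough to check this on $[p,s]$. The case $p=s$ is
trivial. If $p<s$, then $u_p'=u_{p+1}-\varepsilon q$ with
$\varepsilon\in\{0,1\}$, and hence $u_i'=u_{i+1}-\varepsilon q$ for
$p\le i<s$. If $\varepsilon=0$, then $u_i'\ge u_i$ for these $i$, and
$u_s'\ge u_{s-1}'=u_s$. If $\varepsilon=1$, then $u_i'<u_i$ for these $i$,
and $u_s'<u_{s-1}'+q=u_s$.
\end{IEEEproof}

Errors confined to a short window will be handled by syndrome compression
\cite{SGB}. The two moments determine the missing symbols, so no further
multiple of $\log q$ is needed. Put $W=K^4$.

\begin{lem}\label{lem-local}
There are an integer $P=(\log nq)^{O(1)}$ and a function $\psi$ from strings
of length at most $2W$ to $[0,P-1]$, computable in time $(\log nq)^{O(1)}$,
with the following property. If $\bm v\ne\bm v'$ are neighbours with
$S_0(\bm v)=S_0(\bm v')$ and $S_1(\bm v)=S_1(\bm v')$, then
$\psi(\bm v)\ne\psi(\bm v')$.
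\end{lem}
\begin{IEEEproof}
Fix $\bm v$ of length $m$. To list all such $\bm v'$, choose the two
positions deleted from $\bm v$ and the positions $j_1<j_2$ of the two new
symbols in $\bm v'$. Also choose their \emph{shape}, meaning their colours
and the results of comparing them with the adjacent symbols. These $O(m^4)$
choices determine $w_i(\bm v')-v_i'$ for every $i$. The two moments then give
$v'_{j_1}+v'_{j_2}$ and $j_1v'_{j_1}+j_2v'_{j_2}$, and hence $\bm v'$.

Read strings as integers in base $q$. The product of the nonzero differences
$\bm v-\bm v'$ has $O(m^5\log q)$ bits. By Chebyshev's estimate, the least
prime $\pi$ not dividing it is $O(m^5\log q)$. Let $\psi(\bm v)$ encode the
pair $(\pi,\ \bm v\bmod\pi)$. No listed $\bm v'$ has the same pair.
\end{IEEEproof}

\section{Non-binary Two-Deletion Correcting Codes}

As in \cite{GH,SC}, we cover $[n]$ by overlapping windows
\[J_j=[(j-1)W+1,(j+1)W]\cap[n],\qquad 1\le j\le\lceil n/W\rceil.\]
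Every interval of length at most $W$ lies in a window, and distinct windows
whose indices have the same parity are disjoint.

\textbf{Construction 1}: Let $Q=\lceil n^{1/3}\log^2n\rceil$. For
$\bm x\in\mathbb Z_q^n$, let $f(\bm x)$ consist of the following values:
\begin{align}
&N_0(\bm x)\bmod3,\qquad N_1(\bm x)\bmod 3,\label{f-col}\\
&S_0(\bm x)\bmod(6Mn+1),\label{f-one}\\
&\big(S_1(\bm x)+KMn\,T(\bm x)\big)\bmod(10KMn^2+1),\label{f-two}\\
&T(\bm x)\bmod Q,\label{f-T}\\
&\sum_{j\ \rm odd}\psi(x_{J_j})\bmod P,\qquad
\sum_{j\ \rm even}\psi(x_{J_j})\bmod P.\label{f-loc}
\end{align}

\begin{thm}\label{thm-sketch}
The sketch $f(\bm x)$ is computable in near-linear time, and its length in
bits satisfies
\[|f(\bm x)|\le\tfrac{10}{3}\log n+2\log q+O(\log\log(nq)).\]
Every regular $\bm x$ can be recovered in near-linear time from $f(\bm x)$
and any $\bm z\in\mathcal D_2(\bm x)$. Consequently, the regular strings
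with a most common value of $f$ form a two-deletion correcting code with
redundancy at most $|f(\bm x)|+1$.
\end{thm}

We first fix notation for the proof. Let $\bm x$ be regular and let $\bm y$
be a neighbour. Let $\bm z$ be obtained by deleting positions $p_1<p_2$ from
$\bm x$, and also by deleting positions $s_1<s_2$ from $\bm y$. Put
\[G_i=\frac{w_i(\bm x)-w_i(\bm y)}{M},\qquad
H_i=N_1(x_{[i]})-N_1(y_{[i]}),\]
\[\sigma=\sum_iG_i,\qquad\tau=\sum_iiG_i,\qquad\eta=\sum_iH_i.\]
Colour counts of prefixes of equal length differ by at most $2$. Hence
$|H_i|\le2$, and $|G_i|\le3$ by Remark~\ref{rem-reg}. It follows that
\begin{equation}\label{range}
|\sigma|\le3n,\qquad|\tau+Kn\eta|\le5Kn^2.
\end{equation}

Now assume $f(\bm x)=f(\bm y)$. By \eqref{f-one}--\eqref{f-T} and
\eqref{range},
\begin{equation}\label{three}
\sigma=0,\qquad\tau=-Kn\eta,\qquad Q\mid\eta.
\end{equation}
By \eqref{f-col}, the two strings have equal colour counts. So the deleted
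positions can be arranged in pairs $(p,s)$ and $(p',s')$ with
$c(x_p)=c(y_s)$ and $c(x_{p'})=c(y_{s'})$. If all four colours are equal,
take $(p,s)=(p_1,s_1)$. Put
\[\lambda=s-p,\quad\lambda'=s'-p',\quad
\ell=\max\{|\lambda|,|\lambda'|\},\quad\Delta=\sqrt{(\ell+1)\log n}.\]
Let $I$ be the interval with endpoints $p$ and $s$, and let
$\chi(i)=1_{\{p\le i\}}-1_{\{s\le i\}}$. Then $\chi$ is supported in $I$ and
has sum $\lambda$. Define $I'$ and $\chi'$ in the same way from $(p',s')$.

For a string $\bm a$ of length $m$, define the centred count
\[V(\bm a)=\big(N_0(\bm a)-\rho_0m,\ N_1(\bm a)-\rho_1m\big)\in\mathbb R^2.\]
Let $\bm v=V(x_p)$ and $\bm v'=V(x_{p'})$. Each of these is one of
\[(1-\rho_0,-\rho_1),\qquad(-\rho_0,1-\rho_1),\qquad(-\rho_0,-\rho_1).\]
The first coordinate of each has absolute value at least $1/5$. The
determinant of any two of them is $\pm\rho_j$ for some $j$, so it too has
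absolute value at least $1/5$.

We need two lemmas.

\begin{lem}\label{lem-approx}
The pair $(G_i,H_i)$ vanishes unless $i$ is within $O(\log n)$ of $I\cup I'$.
Moreover, for every $m\in[n]$,
\begin{equation}\label{approx}
\sum_{i\le m}(G_i,H_i)=\sum_{i\le m}\big(\chi(i)\bm v+\chi'(i)\bm v'\big)
+O(\Delta).
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $A(i)$ and $B(i)$ count the positions in $[i]$ deleted from $\bm x$ and
$\bm y$, respectively. Then $A-B=\chi+\chi'$. The prefix $x_{[i]}$ consists
of $z_{[i-A(i)]}$ and the deleted symbols in $[i]$, and similarly for
$\bm y$. Therefore
\[(G_i,H_i)=\chi(i)\bm v+\chi'(i)\bm v'+E_i+(r_i/M,\,0),\]
where $E_i=V(z_{[i-A(i)]})-V(z_{[i-B(i)]})$ and
$r_i=u_i(\bm x)-u_i(\bm y)$.

Split $[m]$ into at most five intervals on which $A$ and $B$ are constant.
Where $A=B$, we have $E_i=0$. An interval on which $A\ne B$ lies in
$I\cup I'$ and has length $O(\ell+1)$. The sum of $E_i$ over it is, up to
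sign, a sum of at most two centred counts of substrings of $\bm z$ of that
length. By Remark~\ref{rem-reg}, $\sum_{i\le m}E_i=O(\Delta)$.

Each $u_i$ is $O(q\log n)$ and depends only on the last $O(\log n)$ symbols.
Thus, except within $O(\log n)$ of a deleted position,
\[r_i=u_{i-A(i)}(\bm z)-u_{i-B(i)}(\bm z).\]
This expression vanishes where $A=B$, which proves the support claim. It
also telescopes on each of the five intervals. Hence
$\sum_{i\le m}r_i=O(q\log^2n)=o(M)$, and \eqref{approx} follows.
\end{IEEEproof}

\begin{lem}\label{lem-short}
We have $\ell<\log^2n$ and $\sigma=\tau=0$.
\end{lem}
\begin{IEEEproof}
Suppose $\ell\ge\log^2n$, so that $\Delta=o(\ell)$. Taking $m=n$ in
\eqref{approx} and using $\sigma=0$ gives
\begin{equation}\label{total}
(0,\eta)=\lambda\bm v+\lambda'\bm v'+O(\Delta).
\end{equation}

\emph{Case 1}: $c(x_p)\ne c(x_{p'})$. Since $|\det(\bm v,\bm v')|\ge1/5$,
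the right side of \eqref{total} has norm $\Omega(\ell)$. So
$|\eta|=\Omega(\ell)$, and $|\tau|=\Omega(Kn\ell)$ by \eqref{three}. But only
$O(\ell)$ of the $G_i$ are nonzero, so $|\tau|=O(n\ell)$. This is a
contradiction for large $n$.

\emph{Case 2}: $c(x_p)=c(x_{p'})$. Now $\bm v=\bm v'$. The first coordinate
of \eqref{total} gives $\lambda+\lambda'=O(\Delta)$, and the second then gives
\begin{equation}\label{eta-small}
\eta^2=O(\ell\log n).
\end{equation}
The numbers $\lambda,\lambda'$ have opposite signs and absolute values
$(1-o(1))\ell$. By our choice of pairs, either $p_1<s_1<s_2<p_2$ or
$s_1<p_1<p_2<s_2$. Let $h\ge(2-o(1))\ell$ be the length of the smallest
interval containing these four positions.

Put $X(m)=\sum_{i\le m}(\chi(i)+\chi'(i))$. Up to an overall sign, $X$ rises
in unit steps from $0$ to $|\lambda|$, stays constant, and falls in unit
steps to $O(\Delta)$. With this sign, $X(m)\ge-O(\Delta)$ everywhere, and
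$X(m)\ge\ell/3$ on at least $h/2$ positions of that interval.

Let $Y(m)=\sum_{i\le m}G_i$. By Lemma~\ref{lem-approx},
$Y(m)=\gamma X(m)+O(\Delta)$, where $\gamma$ is the first coordinate of
$\bm v$. Since $\sigma=0$, the function $Y$ vanishes outside the same
interval enlarged by $O(\log n)$. Summation by parts gives
\begin{equation}\label{tau-large}
|\tau|=\Big|\sum_mY(m)\Big|\ge\frac{h\ell}{30}-O(h\Delta)=\Omega(\ell^2).
\end{equation}
In particular $\eta\ne0$, by \eqref{three}. Combining \eqref{three},
\eqref{eta-small} and \eqref{tau-large}, we obtain
\[\eta^4=O(\ell^2\log^2n)=O(Kn|\eta|\log^2n).\]
Hence $0<|\eta|=O(n^{1/3}\log n)<Q$, contradicting $Q\mid\eta$.

So $\ell<\log^2n$. Then $|\eta|=O(\log^2n)<Q$ by the support claim of
Lemma~\ref{lem-approx}, and \eqref{three} gives $\eta=\tau=0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-sketch}]
The length of $f$ and the time to compute it follow from Construction 1 and
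Lemma~\ref{lem-local}. The last assertion follows from the recovery claim
and Lemma~\ref{lem-reg}. For recovery, we first show that a neighbour
$\bm y$ with $f(\bm y)=f(\bm x)$ equals $\bm x$. By Lemma~\ref{lem-short},
the intervals $I$ and $I'$ are short and $\sigma=\tau=0$. The strings agree
outside $I\cup I'$.

\emph{Case 1}: $|p-p'|>\log^3n$. Let $\bm x'$ agree with $\bm y$ on $I$ and
with $\bm x$ elsewhere. Each of the pairs $(\bm x,\bm x')$ and
$(\bm x',\bm y)$ either consists of equal strings or satisfies the hypotheses
of Lemma~\ref{lem-move}. Let $\sigma_1,\sigma_2$ be the sums of their weight
differences, divided by $M$. Then $\sigma_1+\sigma_2=0$, and the lemma gives
\[0=\tau=(p-p')\sigma_1+O(|\sigma_1|\log^2n).\]
Thus $\sigma_1=\sigma_2=0$. By the same lemma, $\bm x=\bm x'=\bm y$.

\emph{Case 2}: $|p-p'|\le\log^3n$. Some window $J=J_j$ contains every
position of $[n]$ within $\log^2n$ of $I\cup I'$. Then $x_J$ and $y_J$ are
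neighbours, and $G_i=0$ outside $J$.

Compute the weights of $x_J$ and $y_J$ as strings in their own right. This
subtracts the same constant from their prefix counts. It changes $u_i$ only
if $J$ does not start at $1$, and then only in the first segment of $J$,
which ends before the strings begin to differ. So the weight differences are
still $MG_i$. Since $\sigma=\tau=0$, the two substrings have equal $S_0$ and
equal $S_1$. The strings agree on all other windows of the same parity, so
\eqref{f-loc} gives $\psi(x_J)=\psi(y_J)$. By Lemma~\ref{lem-local},
$\bm x=\bm y$.

Hence $\bm x$ is the only supersequence of $\bm z$ of length $n$ with the
given sketch. The decoder finds it in three steps.

\textbf{Step 1}: Evaluate $S_0$ and $S_1+KMnT$ on any supersequence of
$\bm z$ of length $n$. By \eqref{range}, the residues \eqref{f-one} and
\eqref{f-two} now determine their exact values on $\bm x$. Since
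$\sum_iu_i(\bm x)-\sum_iu_i(\bm z)=O(q\log^2n)=o(M)$, rounding gives
\[Z=\sum_iN_0(x_{[i]})=\sum_i(n+1-i)N_0(x_i).\]

\textbf{Step 2}: Try each choice of colours for the missing symbols. The
symbol $z_j$ occupies position $j+1_{\{j\ge p_1\}}+1_{\{j\ge p_2-1\}}$ in
$\bm x$. Therefore $Z=\alpha(p_1)+\beta(p_2)$ for functions $\alpha,\beta$
that can be tabulated in near-linear time, with
\[\beta(p)=(n+1-p)\varepsilon-N_0(z_{[p-1,n-2]}).\]
Here $\varepsilon=1$ if the second missing symbol has colour $0$, and
$\varepsilon=0$ otherwise. Two values of $\beta$ are equal only if the symbols
of $\bm z$ between the two insertion points lie in one segment. So each value
is taken $O(\log n)$ times, and sorting yields all $O(n\log n)$ possible
pairs $(p_1,p_2)$.

\textbf{Step 3}: For each pair and each shape, solve two linear equations for
the missing symbols, as in Lemma~\ref{lem-local}. This is possible because
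the positions and colours determine $T$. Check that the solution lies in
$\mathbb Z_q^2$ and that the resulting string has the given sketch.

Each candidate takes time $(\log nq)^{O(1)}$. Indeed, away from the two
insertions, its symbols, its values $u_i$ and its windows are those of
$\bm z$ shifted by $0$, $1$ or $2$. Their contributions can be read from
prefix sums computed once for each shift. Only $O(\log n)$ values $u_i$ and
$O(1)$ windows need direct evaluation.
\end{IEEEproof}

To obtain an encoder, we protect the sketch by the three-part format of
\cite{SC}. Let $\mathcal Q$ write a sketch as a base-$q$ integer with a fixed
number of digits. The maps $f$ and $\mathcal E_{\rm Reg}$ use the parameters
belonging to the length of the regular string. For lengths below $n_0$, let
$f$ store the whole string and let $\mathcal E_{\rm Reg}$ append a zero. For
$\bm m\in\mathbb Z_q^{n-1}$, define
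$\mathcal E(\bm m)=(\bm a,\bm a',\bm a'')$ by
\[\bm a=\mathcal E_{\rm Reg}(\bm m),\qquad
\bm a'=\mathcal E_{\rm Reg}(\mathcal Q(f(\bm a))),\qquad
\bm a''={\rm Rep}_3(\mathcal Q(f(\bm a'))),\]
where ${\rm Rep}_3$ repeats every symbol three times.

\begin{thm}\label{thm-enc}
For every $q\ge3$, the image of $\mathcal E$ is a two-deletion correcting
code with redundancy $\frac{10}{3}\log n+O(\log q+\log\log n)$ bits. Given
the lookup table of Lemma~\ref{lem-reg}, encoding and decoding take
near-linear time.
\end{thm}
\begin{IEEEproof}
Let $\bm y$ be received after two deletions. If one of the three parts
occupies $[i,j]$ in the codeword, then $y_{[i,j-2]}$ is a subsequence of that
part. Recover $\bm a''$ by rounding run lengths up to multiples of $3$. Then
recover $\bm a'$ and $\bm a$ in turn by Theorem~\ref{thm-sketch}, inverting
$\mathcal E_{\rm Reg}$ each time.

The first part has $\log q$ bits of redundancy. The second occupies at most
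$|f(\bm a)|+2\log q$ bits and has length $O(\log n)$. The third therefore
occupies $O(\log q+\log\log n)$ bits. The time bounds follow from
Lemma~\ref{lem-reg} and Theorem~\ref{thm-sketch}.
\end{IEEEproof}

\section{$q$-ary Codes Correcting Several Bursts of Deletions}

In this section $t\ge2$ is fixed, and implied constants depend only on $t$.

\begin{thm}\label{thm-exist}
For all $n\ge4$, $q\ge2$ and $b\ge1$, there is a code in $\mathbb Z_q^n$ that
corrects at most $t$ bursts of at most $b$ deletions each and has redundancy
at most
\[(2t-1)\log n+tb\log q+O(\log b+\log\log n).\]
\end{thm}

The method is En Gad's \cite{EG1,EG2}: hash the substring counts linearly,
show that the surviving conflicts overlap in a forest, and two-colour them.
We give a complete argument in which $q$ enters only through the inserted
symbols and the dependence on $b$ is polynomial.

Put $B=tb$ and
\[k=\lceil2\log n\rceil+2,\quad R=\lceil\log n\rceil,\quad e_0=3B+2tk,\quad
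E=(R+1)e_0,\quad L=100E.\]
Call distinct $\bm y,\bm y'\in\mathbb Z_q^n$ \emph{confusable} if the channel
can produce the same output from both. Then $\bm y'$ arises from $\bm y$ by
at most $2t$ \emph{operations}, each deleting a nonempty interval or
inserting a nonempty string at some \emph{place} in $\bm y$. At most $B$
symbols are deleted and at most $B$ are inserted. A string is confusable with
at most $(n+1)^{2t}(B+1)^{2t}q^B$ others. If $L>n$, the greedy bound already
proves the theorem, so assume $L\le n$.

Pad every string with the same $3L$ symbols on the left and the same $3L$
symbols on the right, all distinct and outside $\mathbb Z_q$. A \emph{gram}
is a string of length $L$. Let $\phi(\bm y)$ be the vector over $\mathbb F_2$
that counts the occurrences of each gram in $\bm y$.

Fix a string $\bm x$ whose substrings of length $k$ are distinct. Two given
substrings of a random string agree with probability $q^{-k}$, so at least
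$7/8$ of all strings qualify.

\begin{defn}
A gram $g$ is \emph{$e$-close at location $\lambda$} if, for all but at most
$e$ indices $j\in[L-k+1]$, the substring $g_{[j,j+k-1]}$ occurs in $\bm x$ at
a position within $e$ of $\lambda+j$.
\end{defn}

\begin{lem}\label{lem-close}
Suppose every gram of a padded string $\bm y$ is $E$-close.
\begin{itemize}
\item[1)] If its grams at positions $i$ and $i+d$, where $0\le d\le L/2$, are
$E$-close at $\lambda$ and $\lambda'$, then $|\lambda'-\lambda-d|\le2E$.
\item[2)] The grams of $\bm y$ are distinct, and $\phi(\bm y)$ determines
$\bm y$ among all such strings.
\item[3)] Let $\bm y'$ arise from $\bm y$ by operations as above. Every gram
occurring in just one of the two strings starts within $2L$ of a place. If
the gram of $\bm y$ at such a position is $e$-close at $\lambda$, then the
gram of $\bm y'$ at that position is $(e+e_0)$-close at $\lambda$.
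\end{itemize}
\end{lem}
\begin{IEEEproof}
1) The grams share more than $2E$ substrings of length $k$. One of them is
exceptional for neither gram, and it has a unique position in $\bm x$.

2) Suppose a substring of length $L-1$ occurs twice, at distance $d\ge1$.
Because of the padding, both occurrences are prefixes of grams. If $d>L/4$,
the argument for 1) shows that the locations of these grams differ by at most
$2E$. Repeated use of 1) shows that they differ by at least
$d-2E\lceil2d/L\rceil>2E$, a contradiction. If $d\le L/4$, the substring has
a period $d'\in[L/4,L/2]$. Some two nonexceptional substrings of length $k$
at distance $d'$ are then equal, which forces $d'\le2E$, again a
contradiction. Thus the grams form a simple path in the de Bruijn graph. The
edge set of this path is the support of $\phi(\bm y)$, and it determines
$\bm y$.

3) A gram that meets no operation occurs in both strings, and surviving
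symbols move by at most $B$. This gives the first claim. In a gram of
$\bm y'$, at most $B+2tk$ substrings of length $k$ meet an operation, and at
most $2B$ lie within $B$ of an end. The others correspond injectively to
substrings of the gram of $\bm y$, displaced by at most $B$.
\end{IEEEproof}

Let $\Phi$ be a uniformly random linear map from gram vectors to
$\mathbb F_2^h$, with $h$ to be chosen. Let $\Gamma$ be the graph joining
confusable strings $\bm y,\bm y'$ when
$\Phi(\phi(\bm y))=\Phi(\phi(\bm y'))$. The \emph{vector} of this edge is
$\phi(\bm y)+\phi(\bm y')$.

\textbf{Construction 2}: Maintain a list of vectors, called \emph{rules}, and
a set of \emph{known} grams, each with an assigned location. Initially the
list is empty, and the known grams are those of $\bm x$, with the locations
at which they are $0$-close. Repeat the following step while possible.
\begin{itemize}
\item Choose an edge $\bm y\bm y'$ of $\Gamma$ such that all grams of $\bm y$
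are known and the vector of the edge is not listed. Add this vector to the
list.
\item For each operation, take the location of the gram of $\bm y$ starting
at its place. These are the \emph{sites} of the rule. Repeat a site if
necessary so that there are exactly $2t$.
\item Make each new gram of $\bm y'$ known. Assign it the location of the
gram of $\bm y$ at the same position.
\end{itemize}
Link two sites if they are at distance at most $12L$, and call the connected
classes \emph{patches}. Form a bipartite multigraph on rules and patches,
with one edge for each site. Its components are \emph{clusters}. Stop with
\emph{failure} as soon as a cluster is not a tree or has more than $R$ rules.

\begin{lem}\label{lem-indep}
Construction 2 has the following properties.
\begin{itemize}
\item[1)] Until failure, all known grams are $Re_0$-close at their locations.
\item[2)] A gram of $\bm y$ or $\bm y'$ starting within $2L$ of a place has
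location within $3L$ of the corresponding site.
\item[3)] The listed rules, including one that causes failure, are linearly
independent.
\end{itemize}
\end{lem}
\begin{IEEEproof}
We use induction on the steps. Before a step, 1) and Lemma~\ref{lem-close}
show that all grams of $\bm y$ and $\bm y'$ are $E$-close. The distance in 2)
is then at most $2L+10E\le3L$, by parts 1) and 3) of that lemma.

For 1), we show that a gram is $re_0$-close if, when it is introduced, the
cluster of the new rule has $r$ rules. It takes its location from a known
gram $g$. If $g$ is not a gram of $\bm x$, then by 2) the rule that introduced
$g$ has a site within $6L$ of a site of the new rule. Its earlier cluster is
thus contained in the new one, so $g$ is $(r-1)e_0$-close. Now apply part 3)
of Lemma~\ref{lem-close}.

For 3), consider a rule listed before failure. Its $2t$ sites lie in distinct
patches, so its places are more than $3L$ apart. It is therefore the sum of
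the vectors of its individual operations. Each of these is nonzero, since the
operation changes the number of grams and the grams remain distinct. Each is
supported on grams located within $3L$ of its site.

The earlier rules and their patches form a forest. A tree with $j$ rules,
each of degree $2t$, has at least $2+(2t-2)j$ leaves, all of them patches.
So for any set of at least two earlier rules, at least $4t-2$ patches contain
exactly one of their sites. The sum of these rules is nonzero within $3L$ of
each such patch.

The new rule is supported within $3L$ of its $2t$ sites. Since earlier
patches are more than $12L$ apart, it is nonzero within $3L$ of at most $2t$
of them. As $2t<4t-2$, it is not a sum of two or more earlier rules. It
differs from each earlier rule by construction, and it is nonzero by part 2)
of Lemma~\ref{lem-close}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm-exist}]
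Suppose Construction 2 ends without failure. If all grams of $\bm y$ are
known and $\bm y\bm y'$ is an edge, then its vector is listed. The grams of
$\bm y'$ are distinct by Lemmas~\ref{lem-close} and~\ref{lem-indep}. So each
occurs in $\bm y$ or in the support of that vector, and is known. By
induction, every edge in the component of $\bm x$ has a listed vector. The
vectors along a closed walk sum to zero, so by independence each is used an
even number of times. Hence the component is bipartite.

We now bound the probability of failure. Each new site is linked to at most
two earlier patches, so the failing cluster has $r\le4tR+1$ rules. If it has
$m$ patches, connectedness gives $m\le(2t-1)r+1$, with equality exactly for a
tree. Thus either $m\le(2t-1)r$, or $m=(2t-1)r+1$ and $r>R$.

The rules of this cluster can be described without reference to $\Phi$.
First give one site in each patch, with at most $7n$ choices each. Give every
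other site by its patch and its offset, with $L^{O(1)}$ choices. Then take the
rules in the order in which they were added. For each operation, from left to
right, give:
\begin{itemize}
\item its kind and length, and its distance from the preceding operation if
this is at most $3L$;
\item the four grams of $\bm y$ covering the $2L$ symbols on either side of
its place;
\item the inserted symbols, if any.
\end{itemize}
By part 2) of Lemma~\ref{lem-indep}, each of the four grams is either a gram
of $\bm x$ located within $3L$ of the site, or lies in the support of an
earlier rule of this cluster. So it has $L^{O(1)}$ choices, whatever the value
of $q$. These data give the substring around each chain of nearby operations,
before and after the change, and hence determine the rule. The inserted
symbols have at most $q^B$ choices per rule. For given $r$ and $m$, the number
of descriptions is therefore at most $n^m(q^BL^C)^r$, where $C$ depends only
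on $t$.

Any $r$ independent vectors lie in $\ker\Phi$ with probability $2^{-hr}$.
Choose the least $h$ with $2^h\ge16\,n^{2t-1}q^BL^C$. By part 3) of
Lemma~\ref{lem-indep}, the probability of failure is at most
\[\sum_{r\ge1}2\cdot16^{-r}+n\sum_{r>R}16^{-r}\le\frac15.\]
Since $\frac78\cdot\frac45>\frac12$, for some $\Phi$ at least half of all
strings lie in bipartite components of $\Gamma$. So $\Gamma$ has an
independent set of size at least $q^n/4$. Its strings with a most common hash
value form a code with redundancy at most $h+2$. Finally,
$\log L=O(\log b+\log\log n)$.
\end{IEEEproof}

\section{Conclusions}

We gave non-binary two-deletion correcting codes with leading redundancy
$\frac{10}{3}\log n$ and near-linear encoding and decoding. We also showed
that $3\log n+2\log q+O(\log\log n)$ bits suffice over every alphabet. This
is still about $\log n$ bits above the packing bound.

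Construction 1 needs three colours, so it does not cover $q=2$. The term
$\frac13\log n$ comes entirely from the checksum \eqref{f-T}. Replacing that
checksum by $o(\log n)$ bits would give the coefficient $3$.

\appendices

\section{Proof of Lemma~\ref{lem-reg}}

Split $[n]$ recursively into nearly equal halves, down to single positions.
This gives a binary tree with fewer than $2n$ nodes. Call $\bm x$
\emph{balanced} if $|N_j(x_I)-\rho_j|I||\le\sqrt{2|I|\log n}$ for every node
$I$ and colour $j$. By Hoeffding's inequality, a random string violates a
given condition with probability at most $2n^{-4}$. So at least half of all
strings are balanced.

An interval of length $m$ is a disjoint union of nodes, at most two at each
depth. Starting from the smallest depth used, their lengths are at most
$4m,2m,m,\ldots$. In a balanced string, its colour counts therefore deviate
from their means by at most
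\[2\sum_{i\ge0}\sqrt{2\cdot4m2^{-i}\log n}<20\sqrt{m\log n}.\]
Thus balanced strings are regular.

We index the balanced strings by enumerative coding \cite{Cover}. For a node
$I$ and a vector $\nu$ of colour counts, let $F_I(\nu)$ be the number of
strings on $I$ with counts $\nu$ that satisfy all conditions at $I$ and its
descendants. At a leaf, this is the number of symbols of the given colour. If
$I$ has children $I_1,I_2$ and $\nu$ satisfies the conditions at $I$, then
\[F_I(\nu)=\sum_{\nu_1+\nu_2=\nu}F_{I_1}(\nu_1)F_{I_2}(\nu_2).\]
Store these numbers, the partial sums of each displayed sum, and the partial
sums over $\nu$ at the root. This takes time polynomial in $n$ and $\log q$.

Read a message as an index below $q^{n-1}\le q^n/2$. A binary search finds
the counts at the root. At each internal node, another binary search finds
$(\nu_1,\nu_2)$, and a division with remainder gives the indices for the two
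children. The integers used at $I$ have $O(|I|\log q)$ bits. With fast
integer arithmetic, each of the $O(\log n)$ levels takes near-linear time.
Reversing these steps computes the inverse.

\end{document}
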